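# The Cover Time of Cartesian Product Graphs: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

The cover time of a graph is the expected time a simple random walk needs to reach all of its vertices, from the worst starting point. The main theorem of Abdullah's thesis, obtained with Cooper and Radzik, bounds the cover time of a Cartesian product above and below in terms of its factors. We give a short proof of both bounds, and sharpen the upper bound slightly. One explicit flow supplies the resistance estimates. A union bound and a single application of Matthews' inequality then complete the proof.

## 1 Introduction

Let $\Gamma$ be a finite connected graph. A *simple random walk* on $\Gamma$ moves at each step to a uniformly chosen neighbour of its current vertex. On a Cartesian product, each step changes one of the two coordinates, and the successive values of either coordinate form a simple random walk on that factor. This suggests a question:

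*How much longer does it take to cover a product than to cover one of its factors?*

An answer is given by the main theorem of Abdullah's thesis [1, Section 6.3], which is joint work with Cooper and Radzik [2]. We prove that theorem without using any of the lemmas developed for it in [1].

### 1.1 Overview

Section 2 fixes notation and Section 3 states the results. Section 4 discusses earlier work and Section 5 gives two examples. The proofs are in Sections 6–8.

## 2 Definitions and Notation

### 2.1 Graphs and Products

All graphs are finite, simple, connected, undirected and unweighted. They have at least two vertices, so that the quotients below are defined. For a graph $\Gamma=(V_\Gamma,E_\Gamma)$ we write:

- $n_\Gamma$ and $m_\Gamma$ for the numbers of vertices and edges;
- $d_\Gamma(v)$ for the degree of $v$, and $\delta_\Gamma$, $\Delta_\Gamma$ for the least and greatest degrees;
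- $D_\Gamma$ for the diameter;
- $R(u,v)$ for effective resistance with unit resistors on the edges, and $R_{\max}(\Gamma)$ for its greatest value.

We put $h(k)=\sum_{i=1}^k 1/i$. Logarithms are natural unless a base is shown, and the constants in $O(\cdot)$ are absolute.

**Definition 1.** The *Cartesian product* $F=G\Box H$ has vertex set $V_G\times V_H$. Vertices $(a,x)$ and $(b,y)$ are adjacent when they agree in one coordinate and are adjacent in the other.

Thus $F$ has $N=n_Gn_H\ge4$ vertices and $M=n_Gm_H+n_Hm_G$ edges. We call $V_G\times\{x\}$ *column* $x$, and $\{a\}\times V_H$ *row* $a$.

### 2.2 Cover Time and Blanket-Cover Time

Let $\mathbf{COV}_u[\Gamma]$ be the expected time for a walk started at $u$ to visit every vertex, and let $\mathbf{COV}[\Gamma]=\max_u\mathbf{COV}_u[\Gamma]$.

**Definition 2** ([1], following [12]). Let $\beta$ be the first time by which the walk has visited each vertex $v$ at least
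$$\frac{d_\Gamma(v)}{2m_\Gamma}\,\mathbf{COV}[\Gamma]$$
times. The *blanket-cover time* $\mathbf{BCOV}[\Gamma]$ is the maximum of $\mathbf E[\beta]$ over starting vertices.

## 3 The Cover Time of a Product in Terms of its Factors

**Theorem 1** ([1, 2]). *Let $F=G\Box H$. Then*
$$\mathbf{COV}[F]\ \ge\ \max\left\{\Big(1+\frac{\delta_G}{\Delta_H}\Big)\mathbf{COV}[H],\ \Big(1+\frac{\delta_H}{\Delta_G}\Big)\mathbf{COV}[G]\right\}.\tag{1}$$
*There is an absolute constant $K$ such that, whenever $n_H\ge D_G+1$,*
$$\mathbf{COV}[F]\ \le\ K\left(\Big(1+\frac{\Delta_G}{\delta_H}\Big)\mathbf{BCOV}[H]+\frac{M\,m_G\,m_H\,n_H\,\ell^2}{\mathbf{COV}[H]\,D_G}\right),\tag{2}$$
*where $\ell=\log(D_G+1)\log(n_GD_G)$.*

We shall prove (2) with the displayed factor $m_G$ replaced by $n_G$. This implies (2) because $n_G\le 2m_G$, and it is stronger when $G$ is dense.

The upper bound comes from two estimates. Throughout, let
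$$\rho=\lceil 4h(D_G)\rceil=O(\log(D_G+1)).$$

**Theorem 2.** *Let $F=G\Box H$ with $n_H\ge D_G+1$.*

**(a)** *If $\mathbf{COV}[H]\ge 14\,n_Gm_H\,\rho\log N$, then*
$$\mathbf{COV}[F]\le 2\Big(1+\frac{\Delta_G}{\delta_H}\Big)\mathbf{BCOV}[H].$$

**(b)** *In all cases,*
$$\mathbf{COV}[F]\le 4M\,h(N)\Big(4\rho+\frac{R_{\max}(H)}{n_G}\Big).$$

When the hypothesis of (a) holds, the first term of (2) is enough by itself. When it fails, we shall see from (b) that the second term is enough by itself.

## 4 Related Work

The only earlier proof of Theorem 1 that we know is that of [1, 2]. In [1], the proof of (2) has five parts:

1. A weighted multigraph is constructed to describe the walk observed on a subset of the vertices.
2. A sequence of network transformations compares a product with a tree to a product with a path.
3. This comparison is applied twice and combined with a quoted resistance bound for the square grid.
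4. The product is divided into blocks by repeated breadth-first search in $H$.
5. The walk is run in two phases. Matthews' bound is used in each block, once for the chance that the first phase misses part of the block and once for the cost of finishing it in the second.

Here Lemmas 5 and 6 take the place of parts 2 and 3. The case distinction in Theorem 2 removes the auxiliary multigraphs, the blocks and the second phase.

From [1, 2] we keep the projection of the walk onto $H$, the idea of stopping it at the blanket-cover time, and the observation that resistances in a product behave locally like those in a planar grid. Our proof of the lower bound (1) is theirs, written with stopping times.

Our other ingredients also have precedents. The flow in Lemma 5 adapts the classical flow that spreads evenly over successive diagonals of a grid [10, Chapter 9]. Restarting a chain to turn Markov's inequality into an exponential tail is standard [3, Chapter 2]. Work on blanket times [9, 12] uses the principle that many visits to one place force visits to electrically nearby places, together with a union bound.

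Ding, Lee and Peres [6] proved that blanket time and cover time have the same order. We use neither that theorem nor its Gaussian methods.

## 5 Examples and Comparisons

These examples are not needed for the proofs. They show that Theorem 2 can give more than (2).

### 5.1 The Square of a Graph

Take $H=G$ and let $\theta_G$ be the average degree of $G$. Then $M=\theta_GN$ and $R_{\max}(H)\le n_G$, so Theorem 2(b) gives
$$\mathbf{COV}[G\Box G]=O\big(\theta_GN\log(D_G+1)\log N\big).$$
This contains Jonasson's bound $O(\theta_GN\log^2N)$ for squares [8]. For the square of a cycle it gives the correct order $N\log^2N$ (see [5]), whereas (2) gives $N\log^4N$.

### 5.2 Two Cycles of Different Lengths

Take $G=\mathbb Z_p$ and $H=\mathbb Z_r$ with $3\le p\le r$. Here $\mathbf{COV}[H]=r(r-1)/2$, and $\mathbf{BCOV}[H]=O(r^2)$ (see [12] and [1, Section 6.2]). The hypothesis of Theorem 2(a) reads
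$$r-1\ge 28\,p\rho\log(pr).$$
It holds once $r\ge Cp\log^2p$, for a suitable absolute constant $C$. In that range, Theorem 2(a) and (1) give $\mathbf{COV}[F]=\Theta(r^2)$. To draw this conclusion from (2) one needs $r=\Omega(p\log^4p)$.

## 6 Preliminaries

### 6.1 Electrical Networks

A *flow* $\varphi$ is an antisymmetric function on oriented edges. Its *energy* is $\|\varphi\|^2=\sum_e\varphi(e)^2$, with each unoriented edge counted once, so $\|\cdot\|$ is a Euclidean norm. For probability distributions $\nu,\nu'$ on the vertices, $\varphi$ is a *unit flow from $\nu$ to $\nu'$* if its net outflow at each vertex $w$ is $\nu(w)-\nu'(w)$. A vertex is identified with the point mass on it.

We quote three classical results for a graph $\Gamma$. Write $\mathbf H[u,v]$ for the expected time to reach $v$ from $u$.

- **Thomson's principle** [7, 10]. $R(u,v)$ is the least energy of a unit flow from $u$ to $v$. In particular, sending the flow along a path shows that $R_{\max}(\Gamma)\le n_\Gamma$.
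- **The commute time identity** [4]. $\mathbf H[u,v]+\mathbf H[v,u]=2m_\Gamma R(u,v)$.
- **Matthews' bound** [11]. $\mathbf{COV}[\Gamma]\le h(n_\Gamma)\max_{u,v}\mathbf H[u,v]$.

No hitting time exceeds the cover time, so the last two results give, as in [4],
$$m_\Gamma R_{\max}(\Gamma)\ \le\ \mathbf{COV}[\Gamma]\ \le\ 2m_\Gamma\,h(n_\Gamma)\,R_{\max}(\Gamma).\tag{3}$$

The next lemma is also standard (see [7]).

**Lemma 3.** *A walk started at $u$ and stopped on reaching $v$ crosses any given oriented edge at most $R(u,v)$ times in expectation.*

**Proof.** Assume $u\ne v$. Let $f(w)$ be the expected number of visits to $w$ strictly before $v$ is reached, divided by the degree $d(w)$. Each oriented edge out of $w$ is crossed $f(w)$ times in expectation, and $f(v)=0$. Counting arrivals at $w\neq v$ gives
$$d(w)f(w)=\mathbf 1_{\{w=u\}}+\sum_{w'\sim w}f(w').$$
So $f$ is the voltage of the unit current from $u$ to $v$, and $f(u)=R(u,v)$. As $f$ is harmonic outside $\{u,v\}$, the maximum principle gives $f(w)\le f(u)$ for all $w$. $\square$

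### 6.2 The Projected Walk

Call a step of the walk on $F$ an *$H$-step* if it changes the column. Let $\tau_0=0$, let $\tau_j$ be the time of the $j$th $H$-step, and let $Z_j\in V_H$ be the column occupied at time $\tau_j$. An $H$-step goes to a uniformly chosen neighbouring column, whatever the current row. Hence $Z=(Z_j)$ is a simple random walk on $H$.

**Lemma 4.** *For every starting vertex of $F$ and every stopping time $\sigma$ of $Z$ with finite mean,*
$$\Big(1+\frac{\delta_G}{\Delta_H}\Big)\mathbf E[\sigma]\ \le\ \mathbf E[\tau_\sigma]\ \le\ \Big(1+\frac{\Delta_G}{\delta_H}\Big)\mathbf E[\sigma].$$

**Proof.** A step from $(a,x)$ is an $H$-step with probability $(1+d_G(a)/d_H(x))^{-1}$. By comparison with geometric variables, the conditional mean of $\tau_{j+1}-\tau_j$, given the walk up to time $\tau_j$, lies between $1+\delta_G/\Delta_H$ and $1+\Delta_G/\delta_H$. The event $\{\sigma>j\}$ is determined by time $\tau_j$. Now take expectations in
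$$\tau_\sigma=\sum_{j\ge0}\mathbf 1_{\{\sigma>j\}}(\tau_{j+1}-\tau_j).\qquad\square$$

## 7 Effective Resistance Lemmas

In this section $n_H\ge D_G+1$.

**Lemma 5.** *Any two vertices in the same column of $F$ are joined by a unit flow of energy at most $\rho$. Hence the effective resistance between them is at most $\rho$.*

**Proof.** Let the vertices be $(a,x)$ and $(b,x)$, where we may assume $a\ne b$. Take a shortest path $a=a_0,a_1,\dots,a_k=b$ in $G$, so that $k\le D_G<n_H$. By adding one adjacent vertex at a time, choose sets
$$\{x\}=S_1\subset S_2\subset\dots\subset S_k\subset V_H,\qquad |S_i|=i,$$
each of which induces a connected subgraph of $H$. The flow follows the path, widening until the midpoint and then narrowing. Its width at step $j$ is
$$w_j=\min\{j,\ k+1-j\},\qquad 1\le j\le k.$$

*Between rows.* For $1\le j\le k$ and each $z\in S_{w_j}$, send $1/w_j$ from $(a_{j-1},z)$ to $(a_j,z)$. Step $j$ has energy $1/w_j$.

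*Within rows.* For $1\le j<k$, the flow enters row $a_j$ uniformly on $S_{w_j}$ and leaves it uniformly on $S_{w_{j+1}}$. If these sets are equal, nothing more is needed. Otherwise they are $S_{w-1}$ and $S_w$ in some order, where $w=\max\{w_j,w_{j+1}\}$.

To pass from the uniform distribution on $S_{w-1}$ to that on $S_w$, let each vertex of $S_{w-1}$ send $\frac1{w-1}-\frac1w$ to the new vertex, along a fixed spanning tree of $S_w$ in row $a_j$. To pass the other way, reverse this flow. The total amount sent is $1/w$, so each of the $w-1$ tree edges carries at most $1/w$. The energy in row $a_j$ is therefore at most $1/w\le1/w_j$.

Since $w_1=w_k=1$, these pieces form a unit flow from $(a,x)$ to $(b,x)$. They use disjoint sets of edges, so the total energy is at most
$$2\sum_{j=1}^k\frac1{w_j}\ \le\ 2\sum_{j=1}^k\Big(\frac1j+\frac1{k+1-j}\Big)=4h(k)\le\rho.\qquad\square$$

**Lemma 6.** $R_{\max}(F)\le 8\rho+2R_{\max}(H)/n_G$.

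**Proof.** Fix $(a,x)$ and $(b,y)$, and let $U_x,U_y$ be the uniform distributions on their columns. Average the flows of Lemma 5 from $(a,x)$ to $(c,x)$ over all $c\in V_G$. This gives a unit flow from $(a,x)$ to $U_x$ of norm at most $\sqrt\rho$. Similarly there is a unit flow from $U_y$ to $(b,y)$ of norm at most $\sqrt\rho$.

Next take a least-energy unit flow from $x$ to $y$ in $H$, scale it by $1/n_G$, and place a copy in every row. This is a unit flow from $U_x$ to $U_y$ of energy at most $R_{\max}(H)/n_G$.

The sum of the three flows goes from $(a,x)$ to $(b,y)$. By the triangle inequality its energy is at most
$$\Big(2\sqrt\rho+\sqrt{R_{\max}(H)/n_G}\Big)^2\le 8\rho+2R_{\max}(H)/n_G.\qquad\square$$

## 8 The General Bounds

### 8.1 Lower Bound

**Proof of (1).** Start the walk in a column $x$ for which $\mathbf{COV}_x[H]=\mathbf{COV}[H]$, and let $\sigma$ be the time at which $Z$ covers $H$. Before time $\tau_\sigma$ some column is still unvisited. So Lemma 4 gives
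$$\mathbf{COV}[F]\ge\mathbf E[\tau_\sigma]\ge\Big(1+\frac{\delta_G}{\Delta_H}\Big)\mathbf{COV}[H].$$
Exchanging $G$ and $H$ gives the other inequality. $\square$

### 8.2 Upper Bound

**Proof of Theorem 2.** Part (b) follows from Lemma 6 and the upper bound in (3).

For part (a), fix a vertex $v=(a,x)$. Let $\xi$ be the number of times the walk leaves column $x$ before it first visits $v$, and define the integer
$$\mu=n_G\,d_H(x)\,\rho.$$
Exactly $n_Gd_H(x)$ oriented edges leave column $x$. None is used until the walk reaches that column, and at that moment its effective resistance to $v$ is at most $\rho$ by Lemma 5. So Lemma 3 gives $\mathbf E[\xi]\le\mu$, from every starting vertex of $F$.

By Markov's inequality, $\Pr(\xi\ge2\mu)\le1/2$ from every starting vertex. Applying the strong Markov property after each batch of $2\mu$ departures, we obtain
$$\Pr(\xi\ge 2j\mu)\le2^{-j},\qquad j=1,2,\dots\tag{4}$$
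Take $j=\lceil\log_2(2N)\rceil$. Since $N\ge4$, we have $j\le2\log_2N\le3\log N$.

Let $\beta$ be the stopping time of Definition 2 for the walk $Z$. By the hypothesis of (a), the number of visits of $Z$ to $x$ by time $\beta$ is at least
$$\frac{d_H(x)}{2m_H}\mathbf{COV}[H]\ \ge\ 7\mu\log N\ \ge\ 2j\mu+1.$$
By time $\tau_\beta$, each of these visits except possibly the last has ended with a departure from column $x$. So if $v$ is still unvisited at time $\tau_\beta$, then $\xi\ge2j\mu$. By (4), this has probability at most $1/(2N)$.

Summing over the $N$ choices of $v$, the walk covers $F$ by time $\tau_\beta$ with probability at least $1/2$. If it does not, the expected further time needed is at most $\mathbf{COV}[F]$. Hence, by Lemma 4, every starting vertex $u$ satisfies
$$\mathbf{COV}_u[F]\ \le\ \Big(1+\frac{\Delta_G}{\delta_H}\Big)\mathbf{BCOV}[H]+\frac12\,\mathbf{COV}[F].$$
Since $\mathbf{COV}[F]$ is finite, maximising over $u$ and rearranging proves (a). $\square$

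**Proof of (2).** By Theorem 2(a), we may assume that
$$\mathbf{COV}[H]<14\,n_Gm_H\,\rho\log N.\tag{5}$$
Put $q=n_H/D_G>1$, so that $N=q\,n_GD_G$. We have $R_{\max}(H)\le n_H\le q\,n_G$. The lower bound in (3), together with (5), also gives $R_{\max}(H)\le14\,n_G\rho\log N$. Since $\rho$, $q$ and $\log N$ are all at least $1$, Theorem 2(b) yields
$$\mathbf{COV}[F]=O\big(M\rho\,\min\{q,\log N\}\,\log N\big).$$
Multiplying by (5),
$$\mathbf{COV}[F]\,\mathbf{COV}[H]=O\big(Mn_Gm_H\,\rho^2\min\{q,\log N\}\log^2N\big).\tag{6}$$

It remains to observe that
$$\min\{q,\log N\}\log^2N=O\big(q\log^2(n_GD_G)\big).\tag{7}$$
If $q\le n_GD_G$, this holds because $\log N\le2\log(n_GD_G)$. If $q>n_GD_G$, then $\log N\le2\log q$. The left side is then at most $8\log^3q=O(q)$, which suffices because $n_GD_G\ge2$.

Finally, $\rho\log(n_GD_G)=O(\ell)$. So (6) and (7) give
$$\mathbf{COV}[F]=O\left(\frac{M\,n_G\,m_H\,n_H\,\ell^2}{\mathbf{COV}[H]\,D_G}\right).$$
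As $n_G\le2m_G$, this proves (2) and completes the proof of Theorem 1. $\square$

## 9 Conclusion

We have proved Theorem 1 under its original hypotheses, with the factor $m_G$ in (2) improved to $n_G$. The two terms of (2) correspond to two cases. If $\mathbf{COV}[H]$ is large, one blanket-cover of $H$ covers the whole product with probability at least $1/2$. If it is small, all resistances in the product are small and Matthews' bound suffices.
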